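\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\bn}{{\mathbb B}_n}
\newcommand{\cn}{\C^n}
\newcommand{\mb}{{\mathcal M}_\beta}
\newcommand{\hb}{H^2_\beta}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\db}{\bar\partial}
\newcommand{\wq}{\widetilde Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{{\rm Ind}\,}
\newcommand{\inb}{\int_{\bn}}

\begin{document}

\title[Joint Spectra of Multiplication Operators]
{Joint Spectral Theory of Multiplication Operators on Hardy-Sobolev Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

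\begin{abstract}
We determine the Taylor spectrum, the essential Taylor spectrum, and the Fredholm index of
an arbitrary finite tuple of multipliers of the Hardy-Sobolev space $\hb$ on the unit ball of
$\cn$, for all real $\beta$ and all $n$. More generally, we characterize the Fredholm complexes
whose differentials are matrices of multipliers, and we compute their homology.
\end{abstract}

\maketitle

\section{Introduction}

Write $H(\bn)$ for the holomorphic functions on the unit ball $\bn\subset\cn$, and
$R=\sum z_j\,\partial/\partial z_j$ for the radial derivative. Given $\beta\in\R$, a function
$f\in H(\bn)$ with homogeneous expansion $\sum f_k$ lies in the Hardy-Sobolev space $\hb$ when
$$\|f\|_\beta^2=|f(0)|^2+\sum_{k=1}^\infty k^{2\beta}\|f_k\|_{H^2}^2<\infty.$$
We denote by $\mb$ the algebra of pointwise multipliers of $\hb$, and by $M_\varphi$ the
operator of multiplication by $\varphi\in\mb$.

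A tuple $\Phi=(\varphi_1,\dots,\varphi_m)$ in $\mb$ gives a commuting tuple
$M_\Phi=(M_{\varphi_1},\dots,M_{\varphi_m})$. Its Koszul complex consists of the spaces
$\hb\otimes\bigwedge^j\C^m$, $0\le j\le m$, with contraction by $\Phi$ as the differential. Let
$\cH_j(\Phi,\hb)$ be the homology spaces; in particular, $\cH_0(\Phi,\hb)=\hb/\sum\varphi_i\hb$.
The tuple is invertible in the sense of Taylor \cite{T} if all these spaces vanish. It is Fredholm
if they are all finite dimensional, and then
$$\Ind(M_\Phi)=\sum_{j=0}^m(-1)^{j+1}\dim\cH_j(\Phi,\hb).$$
The spectrum $\sigma(M_\Phi)$ and the essential spectrum $\sigma_e(M_\Phi)$ consist of the points
$\lambda\in\C^m$ for which $M_{\Phi-\lambda}$ is not invertible and not Fredholm, respectively.
Cao, He, and Zhu \cite{CHZ} computed the spectrum, the essential spectrum, and the index when
$m=1$. We extend all three of their theorems to every $m$.

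\begin{thma}
For every real $\beta$ and every tuple $\Phi$ in $\mb$ we have
$\sigma(M_\Phi)=\overline{\Phi(\bn)}$.
\end{thma}

The proof for $m=1$ inverts $\varphi-\lambda$ inside $\mb$. For $m>1$ the analogous step would be
the corona theorem for $\mb$, which for $\beta\le0$ is the corona problem for $H^\infty(\bn)$.
Our results neither use nor prove such a theorem in general.

\begin{thmb}
For every real $\beta$ and every tuple $\Phi$ in $\mb$ we have
$$\sigma_e(M_\Phi)=\bigcap_{0<r<1}\overline{\Phi(\bn\setminus r\bn)}.$$
\end{thmb}

Let $\cO_a$ be the ring of germs of holomorphic functions at $a$.

\begin{thmc}
Let $\beta$ be real and let $\Phi$ be an $m$-tuple in $\mb$ such that $M_\Phi$ is Fredholm. Then
$\Phi$ has finitely many zeros in $\bn$, and
$$\cH_j(\Phi,\hb)\cong\bigoplus_{\Phi(a)=0}\cH_j(\Phi,\cO_a),\qquad 0\le j\le m.$$
If $m<n$, then $M_\Phi$ is invertible. If $m>n$, its index is $0$. If $m=n$, only $\cH_0$ can be
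nonzero, and $-\Ind(M_\Phi)$ is the degree of the self-map
$\zeta\mapsto\Phi(r\zeta)/|\Phi(r\zeta)|$ of the unit sphere, for $r$ close to $1$.
\end{thmc}

The Koszul structure is not essential. Let $E=E_0\oplus\cdots\oplus E_m$ be a finite dimensional
graded Hilbert space. A \emph{complex of multipliers} is a function
$\delta:\bn\to{\rm End}(E)$ whose entries lie in $\mb$ and which satisfies
$\delta(z)E_j\subset E_{j-1}$ and $\delta(z)^2=0$. It acts on $X\otimes E$ for any $\mb$-module $X$,
with homology spaces $\cH_j(\delta,X)$. Put
$$\Box(z)=\delta(z)\delta(z)^*+\delta(z)^*\delta(z).$$
This matrix is invertible exactly when $\delta(z)$ is exact. For the Koszul complex it equals
$|\Phi(z)|^2I$.

\begin{thmd}
Let $\beta$ be real and let $\delta$ be a complex of multipliers. The spaces $\cH_j(\delta,\hb)$
are all finite dimensional if and only if there are $r\in(0,1)$ and $c>0$ such that
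\begin{equation}
\Box(z)\ge cI,\qquad r\le|z|<1.
\label{ell}
\end{equation}
In that case the set $Y$ of points $a\in\bn$ at which $\delta(a)$ is not exact is finite, and
passing to germs gives isomorphisms
$$\cH_j(\delta,\hb)\cong\bigoplus_{a\in Y}\cH_j(\delta,\cO_a).$$
\end{thmd}

The work following \cite{CHZ} that we know of concerns one multiplier at a time: other Banach
spaces are treated in \cite{LMN}, and powers and logarithms in \cite{XYZZ}. For tuples, the
Bergman space theory can be found in \cite{EP}. On the Hardy space, the spectrum was determined by
Andersson and Carlsson \cite{AC}, and the essential spectrum and index by Andersson and Sandberg
\cite{AS}; see also \cite{E}. Symbols holomorphic across the boundary are covered by general index
theorems \cite{EP,KN}. For $\beta>n/2$ the multipliers are continuous on the closed ball, and
Theorem A follows from Gelfand theory.

In the remaining range $0<\beta\le n/2$, the closest result is due to Costea, Sawyer, and Wick
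\cite{CSW}, who built on work of Ortega and F\`abrega \cite{OF}. It says that $\cH_0(\Phi,\hb)=0$
when $|\Phi|$ is bounded below on the whole ball, and it also covers $L^p$ norms and infinitely
many generators. For $(n-1)/2\le\beta\le n/2$ the complete Pick property turns this into a corona
theorem for $\mb$, which implies Theorem A. The corona problem for $0<\beta<(n-1)/2$ is left open
in \cite{CSW}. To our knowledge, Theorem A is new for $0<\beta<(n-1)/2$, and Theorems B, C, and D
are new for $n>1$ and $0<\beta\le n/2$. The latter range contains the Drury-Arveson space,
$\beta=(n-1)/2$, and the Dirichlet space, $\beta=n/2$. Our argument is independent of \cite{CSW},
so it also gives another proof of the corona theorem for the Drury-Arveson space.

As in \cite{H,AC,AS,CSW}, we combine the given complex with the $\db$ complex. The obstacle is that
the solutions of the resulting $\db$ equations must be multiplied by the $\varphi_i$, whereas
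membership in $\mb$ only tells us about products with holomorphic functions. We therefore work
with smooth forms that are dominated pointwise by the length of a vector-valued function in $\hb$.
We measure their smoothness only along the orbits of the rotations $z\mapsto e^{it}z$, which
commute with the operators that solve the $\db$ equation.

\section{Some estimates in $\hb$}

We fix $\beta\in\R$, an integer $N>2|\beta|+1$, and $b=n+4N$. With $dv$ denoting volume measure, put
$$\rho(z)=1-|z|^2,\qquad [z,w]=|1-\langle z,w\rangle|,\qquad d\tau=\rho^{-n-1}dv,$$
and
$$L_\gamma=L^2(\bn,\rho^{n-2\gamma}d\tau),\qquad L=L_{\beta-N}.$$
The background facts in the next three paragraphs can be found in \cite{Ru,Z} and
\cite[Section 2]{CHZ}.

The spaces $H^2_\gamma$ form a complex interpolation scale, and a holomorphic $f$ is in $H^2_\gamma$
if and only if $Rf\in H^2_{\gamma-1}$. For $\gamma<0$ we have $H^2_\gamma=L_\gamma\cap H(\bn)$, with
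equivalent norms. If $\beta-N\le\gamma\le\beta$, then $b>n-2\gamma$, and the binomial series gives
\begin{equation}
\|(1-\langle\cdot,w\rangle)^{-b/2}\|_\gamma^2\lesssim\rho(w)^{n-2\gamma-b}.
\label{ker}
\end{equation}
We also use functions with values in a separable Hilbert space. The square of the norm is then the
sum of the squared norms of the coordinates.

Differential forms are always measured in the Bergman metric, normalized so that
$\xi=\sum\xi_j\,dz_j$ has length given by
$$|\xi|^2=\rho(z)\Bigl(\sum|\xi_j|^2-\Bigl|\sum\xi_jz_j\Bigr|^2\Bigr).$$
Thus $|\partial f|$ is the length of the invariant gradient of a holomorphic $f$, and
\begin{equation}
\Bigl|\sum\xi_jz_j\Bigr|\le\frac{|\xi|}{\rho(z)},\qquad
|\partial_z\langle z,w\rangle|^2\le2\rho(z)[z,w].
\label{rad}
\end{equation}
A form is said to belong to a space of functions if its length does.

Finally, we have
\begin{equation}
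\rho(z)\le2[z,w],\qquad [z,u]\le2\bigl([z,w]+[w,u]\bigr),
\label{tri}
\end{equation}
and, for $c>n$,
\begin{equation}
\int_{[z,w]<t}\rho(w)^c\,d\tau(w)\lesssim t^c,\qquad z\in\bn,\ t>0.
\label{vol}
\end{equation}

For $a\ge0$, $c>n$, and $G\ge0$ define
$$I_{a,c}G(z)=\inb\frac{\rho(z)^a\rho(w)^c}{[z,w]^{a+c}}\,G(w)\,d\tau(w).$$
By \eqref{tri}, this decreases, up to a constant factor, when $a$ or $c$ increases. By \eqref{vol},
the function $I_{a,c}1$ is bounded when $a>0$.

\begin{lem}
Suppose $a\ne a'$ and $c\ne c'$, and let $a_0=\min(a,a')$ and $c_0=\min(c,c')$. Then
$I_{a,c}I_{a',c'}G\lesssim I_{a_0,c_0}G$.
\label{comp}
\end{lem}

\begin{proof}
The kernel of the product at $(z,u)$ is
$$\rho(z)^a\rho(u)^{c'}\inb\frac{\rho(w)^{a'+c}\,d\tau(w)}{[z,w]^{a+c}[w,u]^{a'+c'}}.$$
Let $x=[z,u]$. Where $[z,w]\le[w,u]$ we have $[w,u]\gtrsim x+[z,w]$. Splitting according to the
dyadic size $t$ of $[z,w]$ and using \eqref{vol}, we bound this part of the integral by
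$$\sum_{t\gtrsim\rho(z)}\frac{t^{a'-a}}{(x+t)^{a'+c'}}\lesssim\frac{\rho(z)^{a_0-a}}{x^{a_0+c'}}.$$
In the same way the remaining part is bounded by
$$\sum_{t\gtrsim\rho(u)}\frac{t^{c-c'}}{(x+t)^{a+c}}\lesssim\frac{\rho(u)^{c_0-c'}}{x^{a+c_0}}.$$
Since $\rho(z),\rho(u)\le2x$, the kernel is $O(\rho(z)^{a_0}\rho(u)^{c_0}x^{-a_0-c_0})$.
\end{proof}

Let $Z_\gamma$ be the class of measurable functions $G$ such that $|G|\le|g|$ everywhere on $\bn$
for some Hilbert space valued $g\in H^2_\gamma$. Let $\|G\|_{Z_\gamma}$ be the infimum of the
corresponding norms $\|g\|_\gamma$. This class contains the bounded functions, and
$Z_\gamma\subset L_\gamma$ for $\gamma<0$. In particular, $Z_\beta\subset Z_{\beta-N}\subset L$.

\begin{lem}
Let $G_1,G_2,\dots$ be nonnegative functions in $Z_\gamma$, and take all norms in $Z_\gamma$.
\begin{enumerate}
\item[(a)] $\|G_1+G_2\|\le2(\|G_1\|+\|G_2\|)$ and $\|\sqrt{G_1G_2}\|^2\le\|G_1\|\|G_2\|$.
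\item[(b)] If $G_k\to G$ pointwise and $\sup_k\|G_k\|<\infty$, then $G\in Z_\gamma$.
\end{enumerate}
\label{lat}
\end{lem}

\begin{proof}
For (a), take direct sums of majorants and use $(G_1+G_2)^2\le2(G_1^2+G_2^2)$ and
$2G_1G_2\le tG_1^2+t^{-1}G_2^2$ with the best $t>0$.

For (b), let $k_z$ be the reproducing kernel of $H^2_\gamma$. The functions $|g(z)|^2$, with $g$ as
in the definition of $Z_\gamma$, are precisely the functions $\langle Ak_z,k_z\rangle$ with $A$ a
positive trace class operator on $H^2_\gamma$. Here $A=\sum\langle\cdot,g_i\rangle g_i$, where the
$g_i$ are the coordinates of $g$, and ${\rm tr}\,A=\|g\|_\gamma^2$. A sequence of positive operators
with bounded traces has a subsequence converging in the weak operator topology, and the limit is
positive with finite trace. This limit provides a majorant for $G$.
\end{proof}

We will use the square function $SG=(I_{0,b}|G|^2)^{1/2}$, which is subadditive.

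\begin{lem}
If $\beta-N\le\gamma\le\beta$ and $f\in H^2_\gamma$ is Hilbert space valued, then
$$\|\partial f\|_{Z_\gamma}+\|S(\partial f)\|_{Z_\gamma}\lesssim\|f\|_\gamma.$$
\label{sq}
\end{lem}

\begin{proof}
Put $c=b+1$. Let $\Lambda$ be the operator that multiplies each homogeneous part by a constant and
takes $(1-\langle z,w\rangle)^{-c}$ to $(1-\langle z,w\rangle)^{-c-N}$. The constant in degree $k$ is
comparable to $(k+1)^N$. Since $\gamma-N<0$, the function $F=\rho^N|\Lambda f|$ satisfies
$\|F\|_{L_\gamma}\lesssim\|f\|_\gamma$. Apply $\Lambda^{-1}$ to the weighted Bergman reproducing
formula for $\Lambda f$. The result is
$$f(z)=C\inb\frac{\rho(w)^{c+N}\Lambda f(w)}{(1-\langle z,w\rangle)^{c}}\,d\tau(w).$$
By \eqref{rad} we get $|\partial f|\lesssim I_{1/2,c}F$, and so
$|\partial f|^2\lesssim I_{1/2,c}(F^2)$ by the Cauchy-Schwarz inequality. Lemma~\ref{comp} now gives
$$|\partial f|^2+S(\partial f)^2\lesssim I_{0,b}(F^2).$$
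The right side equals $|g|^2$, where $g$ is the holomorphic function with values in $L^2(d\tau)$
defined by
$$g(z)(w)=F(w)\rho(w)^{b/2}(1-\langle z,w\rangle)^{-b/2}.$$
By \eqref{ker}, $\|g\|_\gamma\lesssim\|F\|_{L_\gamma}$.
\end{proof}

\section{Smooth functions of multipliers}

In this section and the next, $\Psi=(\psi_1,\dots,\psi_l)$ is a fixed tuple in $\mb$ that includes
the coordinate functions. Put
$$\eps=|\partial\Psi|,\qquad V_k=|R^k\Psi|+|\partial R^k\Psi|,\qquad
\omega=1+\sum_{k=1}^NV_k^{1/k}.$$
Multipliers are bounded, so Cauchy's estimates give $0<\eps\lesssim1$ and $V_k\lesssim\rho^{-k}$.

\begin{lem}
If $f\in\hb$ is Hilbert space valued, then $\omega^{N-j}R^jf\in L$ for $0\le j\le N$.
\label{wt}
\end{lem}

\begin{proof}
We start with a known observation (compare \cite{AHMR}). For $\gamma<0$ the multipliers of
$H^2_\gamma$ are the bounded holomorphic functions, so by interpolation each $\psi\in\mb$ multiplies
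$H^2_\gamma$ for all $\gamma\le\beta$. Induction on $k$, using $(Ru)g=R(ug)-uRg$, then shows that
$R^k\psi$ multiplies $H^2_\gamma$ into $H^2_{\gamma-k}$ for $\gamma\le\beta$.

For $u=R^k\psi$ we also have $|\partial u||g|\le|\partial(ug)|+|u||\partial g|$. Hence, by
Lemma~\ref{sq},
$$V_kZ_\gamma\subset Z_{\gamma-k},\qquad \beta-N+k\le\gamma\le\beta.$$
Fix $1\le k\le N$ and let $q$ be the integer part of $N/k$. Then $kq>N/2>\beta$, so for $f\in\hb$,
$$V_k^q|f|\in Z_{\beta-kq}\subset L_{\beta-kq}.$$
Since $V_k^{N/k}\lesssim\rho^{kq-N}V_k^q$, we obtain $V_k^{N/k}f\in L$. Therefore multiplication by
$\omega^N$ maps $\hb$ into $L$, and it is bounded by the closed graph theorem.

Also $H^2_{\beta-N}\subset L$. Interpolation with change of weight shows that $\omega^{N-j}$
multiplies $H^2_{\beta-j}$ boundedly into $L$. Apply this to each coordinate of $R^jf$ and sum.
\end{proof}

Let $r_t(z)=e^{it}z$, and define on smooth forms
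$$TF=\frac1i\,\frac{d}{dt}\,r_t^*F\Big|_{t=0}.$$
This is a derivation that commutes with $\partial$ and $\db$. On functions it equals $R-\bar R$,
where $\bar R=\sum\bar z_j\,\partial/\partial\bar z_j$. Let $W$ be the space of smooth $(0,q)$-forms
$F$ on $\bn$, $0\le q\le n$, such that
$$F\in Z_\beta,\qquad T^NF\in L.$$
The holomorphic functions in $W$ are exactly the elements of $\hb$. Every compactly supported
smooth $(0,q)$-form lies in $W$.

The next proof uses pointwise interpolation between derivatives, a familiar tool in the theory of
Sobolev multipliers \cite{MS}.

\begin{prop}
If $F\in W$, then $\omega^{N-j}T^jF\in L$ for $0\le j\le N$. Moreover, $W$ is invariant under
multiplication by $\theta(\Psi)$ for every $\theta\in C^\infty(\C^l)$, and under exterior
multiplication by each $\db\bar\psi_i$.
\label{mod}
\end{prop}

\begin{proof}
Let $y$ be a smooth Hilbert space valued function on $[0,h]$, and put
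$J=h^{N-1}\int_0^h|y^{(N)}|$. Taylor's formula and the equivalence of norms on polynomials of degree
less than $N$ give
\begin{align}
\sum_{j<N}h^j|y^{(j)}(0)|&\lesssim\sup|y|+J,\label{t1}\\
\sup|y|&\lesssim\sum_{j<N}h^j|y^{(j)}(0)|+J,\label{t2}
\end{align}
with constants depending only on $N$.

Choose a vector-valued $f\in\hb$ with $|F|\le|f|$. Fix $z$ and take $h=1/\omega(z)$. Apply \eqref{t1}
to $y(t)=(r_t^*F)(z)$, for which $|y^{(j)}(t)|=|T^jF|(e^{it}z)$ because rotations are isometries.
Then apply \eqref{t2} to $y(t)=f(e^{it}z)$. We obtain, for $j<N$,
$$\omega^{N-j}|T^jF|\lesssim\sum_{k<N}\omega^{N-k}|R^kf|+\bigl(|R^Nf|+|T^NF|\bigr)^+,$$
where
$$G^+(z)=\sup_{0<h\le1}\frac1h\int_0^hG(e^{it}z)\,dt.$$
The Hardy-Littlewood theorem, applied on each orbit, shows that $G\mapsto G^+$ is bounded on $L$.
Together with Lemma~\ref{wt}, this proves the first assertion.

By the Leibniz rule, $W$ is therefore invariant under multiplication by any smooth $(0,q)$-form $A$
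with $|T^jA|\lesssim\omega^j$ for $0\le j\le N$. The functions $\theta(\Psi)$ have this property by
the chain rule. So do the forms $\db\bar\psi_i$, since
$|T^j\db\bar\psi_i|=|\partial R^j\psi_i|$.
\end{proof}

Given $f\in\hb$ with finitely many coordinates, we put
\begin{equation}
X=\eps(1+|f|)+|\partial f|,\qquad Q=\eps X,\qquad \wq=I_{1/4,b}Q,\qquad U=I_{0,b}Q.
\label{defq}
\end{equation}
Lemma~\ref{sq} shows that $X\in Z_\beta$. The function $Q$ dominates the products of two first
derivatives that will arise later.

\begin{prop}
We have $Q\lesssim\wq\lesssim U$ and $U\in Z_\beta$.
\label{quad}
\end{prop}

\begin{proof}
Compose with an automorphism of $\bn$ that takes $0$ to $z$. On the ball $|w|<1/2$ the function $Q$
becomes comparable, uniformly in $z$, to a sum of products of Euclidean lengths of holomorphic maps.
Such a product is the length of a tensor product, so it is subharmonic. The mean value inequality
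gives $Q\lesssim\wq$. The inequality $\wq\lesssim U$ follows from \eqref{tri}.

For vector-valued $g\in\hb$ we have
$\eps|g|\le|\partial(\Psi\otimes g)|+|\Psi||\partial g|$. So Lemma~\ref{sq} gives
\begin{equation}
\|S(\eps G)\|_{Z_\beta}\lesssim\|G\|_{Z_\beta},\qquad G\in Z_\beta.
\label{seps}
\end{equation}
In particular, $SX\in Z_\beta$.

Next we use a standard inequality for quasi-metric kernels (compare \cite{KV}). Let
$k(z,w)=(\rho(w)/[z,w])^b$. By \eqref{tri}, $[w,u]\le4\max([z,w],[z,u])$, and hence
$$k(z,w)k(z,u)\le4^b\bigl(k(z,w)k(w,u)+k(z,u)k(u,w)\bigr).$$
Let $Q_r$ equal $Q$ on $r\bn$ and $0$ elsewhere. The function $U_r=I_{0,b}Q_r$ is bounded, so it
belongs to $Z_\beta$. Integrate the last inequality against $Q_r(w)Q_r(u)$ and use the
Cauchy-Schwarz inequality:
$$U_r^2\lesssim I_{0,b}(Q_rU_r)\le I_{0,b}(X\cdot\eps U_r)\le SX\cdot S(\eps U_r).$$
Lemma~\ref{lat}(a) and \eqref{seps} now give
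$$\|U_r\|_{Z_\beta}^2\lesssim\|SX\|_{Z_\beta}\|U_r\|_{Z_\beta},$$
with a constant independent of $r$. Cancel a factor, let $r\to1$, and apply Lemma~\ref{lat}(b).
\end{proof}

\section{A homotopy formula}

Let $p=p(z,w)$ be the pseudo-hyperbolic distance, so that $1-p^2=\rho(z)\rho(w)/[z,w]^2$, and let
$$s=-\partial_w\log(1-p^2)=\sum_js_j\,dw_j,\qquad
s_j=\frac{\bar w_j}{\rho(w)}-\frac{\bar z_j}{1-\langle w,z\rangle}.$$
Up to a scalar factor this is the section used by Charpentier \cite{Ch}. A direct computation gives
$$\sum_js_j(w_j-z_j)=\frac{(1-\langle z,w\rangle)\,p^2}{\rho(w)}.$$

We use the weighted Koppelman formula of Berndtsson and Andersson \cite{BA}, with this section and
the weight $(\rho(w)/(1-\langle z,w\rangle))^{b+2-n}$. It reads as follows. There are constants
$c_{k,q}$ and $C$ such that, if
$$K_q(z,w)=\left(\frac{\rho(w)}{1-\langle z,w\rangle}\right)^{b+2}
\sum_{k=0}^{n-1-q}\frac{c_{k,q}}{p^{2(n-k)}}\;s\wedge(\db_zs)^q\wedge(\db_ws)^{n-1-q},$$
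if $KF(z)=\int_wK_q(z,w)\wedge F(w)$ for $(0,q+1)$-forms $F$, and if
$$PF(z)=C\inb\left(\frac{\rho(w)}{1-\langle z,w\rangle}\right)^{b+2}F(w)\,d\tau(w)$$
for functions $F$, then
\begin{equation}
F=\db KF+K\db F+PF
\label{kop}
\end{equation}
for all smooth compactly supported $(0,q)$-forms $F$. Here $K$ is zero on functions, and $P$ is zero
on forms of positive degree.

Call a positive function $G$ \emph{slowly varying} if $G(z)\lesssim G(w)$ whenever $p(z,w)<1/2$.

\begin{lem}
The operators $K$ and $P$ are bounded on $L$. If $F\in L$ is a smooth form, then $KF$ is smooth and
the following statements hold.
\begin{enumerate}
\item[(a)] If $\db F\in L$, then \eqref{kop} holds.
\item[(b)] If $T^jF\in L$, then $T^jKF=KT^jF$ and $T^jPF=PT^jF$.
\item[(c)] If $F$ has degree $q+1$ and $|F|\le G$ with $G$ slowly varying, then
$|KF|\lesssim I_{q/2,b+2}G$.
\end{enumerate}
\label{hom}
\end{lem}

\begin{proof}
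The forms $s$, $\db_zs$, and $\db_ws$ are invariant when the same automorphism acts on $z$ and $w$,
so their lengths can be computed at $z=0$. There $s=\sum\bar w_j\,dw_j/\rho(w)$ and
$\db_zs=-\sum d\bar z_j\wedge dw_j$, while $\db_ws$ is a constant multiple of the K\"ahler form. Thus
$$|s|=p,\qquad |\db_zs|\lesssim(1-p^2)^{1/2},\qquad |\db_ws|\lesssim1,$$
and consequently
\begin{equation}
|K_q(z,w)|\lesssim\left(\frac{\rho(z)}{[z,w]}\right)^{q/2}
\left(\frac{\rho(w)}{[z,w]}\right)^{b+2}p^{1-2n}.
\label{kest}
\end{equation}
The integral of $p^{1-2n}\,d\tau(w)$ over $\{p<1/2\}$ is a finite constant, and on this set
$\rho(z)$, $\rho(w)$, and $[z,w]$ are comparable. This proves (c).

We have $L=L^2(\rho^\mu d\tau)$ with $n+2<\mu<b$. Boundedness on $L$ follows from \eqref{kest} and
Schur's test with the test function $1/\rho$. Indeed, away from $\{p<1/2\}$ the two required
estimates say that $I_{1,b+1}1$ and $I_{b+3-\mu,\mu-1}1$ are bounded.

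To see that $KF$ is smooth near a given point, split $F$ by a cutoff function equal to $1$ near that
point. For the compactly supported piece, substitute $w=z+\zeta$; every $z$-derivative of the kernel
is then $O(|\zeta|^{1-2n})$. For the other piece, every $z$-derivative of the kernel is
$O(\rho(w)^{b+2})$, and $\rho^{b+2}|F|$ is integrable with respect to $\tau$.

For (a), choose $\chi_k=\chi(k\rho)$, where $\chi$ is smooth, vanishes near $0$, and equals $1$ on
$[1,\infty)$. Since $|\db\rho|\le\rho$, the forms $\db\chi_k$ are uniformly bounded. Hence
$\chi_kF\to F$ and $\db(\chi_kF)\to\db F$ in $L$, and \eqref{kop} passes to the limit in the sense
of distributions.

For (b), note that $K$ and $P$ commute with each $r_t^*$. They therefore commute with the
projections $F\mapsto\frac1{2\pi}\int_0^{2\pi}e^{-ikt}r_t^*F\,dt$, which turn $T$ into multiplication
by $k$. So the two sides of each identity have the same Fourier components.
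\end{proof}

For the rest of this section we fix $f$ and use the notation \eqref{defq}.

\begin{cor}
Let $F$ be a smooth form.
\begin{enumerate}
\item[(a)] If $F$ has degree at least $2$ and $|F|\lesssim\wq$, then $|KF|\lesssim\wq$.
\item[(b)] If $F$ has degree $1$ and $|F|\lesssim\wq/\rho$, then $|KF|\lesssim\wq/\rho$.
\item[(c)] If $F\in W$ and $|F|\lesssim\wq$, then $KF\in W$.
\end{enumerate}
\label{kq}
\end{cor}

\begin{proof}
Both $\wq$ and $\wq/\rho$ are slowly varying. Part (a) follows from Lemma~\ref{hom}(c) and
Lemma~\ref{comp}. So does (b), because
$$I_{0,b+2}(\wq/\rho)=\rho^{-1}I_{1,b+1}\wq.$$
In (c), the same lemmas give $|KF|\lesssim I_{0,b+2}\wq\lesssim U$, so $KF\in Z_\beta$ by
Proposition~\ref{quad}. Also $T^NKF=KT^NF\in L$.
\end{proof}

We must also apply $K$ to forms that contain just one derivative of a multiplier. Here size
estimates are not enough. As in Wolff's proof of the corona theorem \cite[Chapter VIII]{G}, we
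exploit the fact that one more differentiation produces a product of two first derivatives.

\begin{prop}
Let $g=\theta(\Psi)f_i$, where $\theta\in C^\infty(\C^l)$ and $f_i$ is a coordinate of $f$. Let
$\psi$ be an entry of $\Psi$, and put $\eta=g\,\db\bar\psi$. Then $K\eta\in W$.
\label{lin}
\end{prop}

\begin{proof}
By Proposition~\ref{mod}, $g$ and $\eta$ belong to $W$. So $u=K\eta$ satisfies $T^Nu\in L$, and it
remains to show that $u\in Z_\beta$.

Put $G=g\,\overline{R\psi}$. We have
$$|\partial g|+|\db g|\lesssim X,\qquad |Tg|\lesssim X/\rho,\qquad |R\psi|\le\eps/\rho.$$
The forms $\eta$, $\db\eta$, $G$, $\db G$, and $\db\bar G$ are all $O(\omega(X+|f|))$, so they lie in
$L$ by Lemma~\ref{wt}. Thus \eqref{kop} applies to $\eta$, $G$, and $\bar G$. We write
$F_1\equiv F_2$ to mean $|F_1-F_2|\lesssim\wq/\rho$.

First, $\db u=\eta-K\db\eta$, where $\db\eta=\db g\wedge\db\bar\psi=O(Q)$. By Corollary~\ref{kq}(a)
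and \eqref{rad},
\begin{equation}
\bar Ru\equiv G.
\label{e1}
\end{equation}
Second, $T\eta\in L$ by Proposition~\ref{mod}, and
$$T\eta=(Tg)\,\db\bar\psi-g\,\db\,\overline{R\psi}
=(Tg)\,\db\bar\psi+\overline{R\psi}\;\db g-\db G\equiv-\db G.$$
By Lemma~\ref{hom} and Corollary~\ref{kq}(b),
\begin{equation}
Tu=KT\eta\equiv-K\db G=PG-G.
\label{e2}
\end{equation}
Third, $\db\bar G=R\psi\;\db\bar g\equiv0$, so
\begin{equation}
\bar G=P\bar G+K\db\bar G\equiv P\bar G.
\label{e3}
\end{equation}
Since $R+\bar R=T+2\bar R$, the relations \eqref{e1}, \eqref{e2}, and \eqref{e3} give
\begin{equation}
(R+\bar R)u\equiv PG+\overline{P\bar G}.
\label{e4}
\end{equation}

The holomorphic functions $PG$ and $P\bar G$ belong to $H^2_{\beta-1}$. In fact,
$$|T^{N-1}\bar G|=|T^{N-1}G|\lesssim\sum_{j<N}\omega^{N-j}|T^jg|\in L$$
by Proposition~\ref{mod}. Hence $R^{N-1}PG=PT^{N-1}G\in H^2_{\beta-N}$, and likewise for $\bar G$.

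Now integrate along radii:
$$u(z)=u(z/2)+\int_{1/2}^1\bigl((R+\bar R)u\bigr)(rz)\,\frac{dr}r.$$
The term $u(z/2)$ is bounded. The map $h\mapsto\int_{1/2}^1h(rz)\,dr/r$ multiplies the homogeneous
part of degree $k$ by $O(1/(k+1))$, so it takes $H^2_{\beta-1}$ into $\hb$. The right side of
\eqref{e4} therefore contributes $h_1+\bar h_2$ with $h_1,h_2\in\hb$.

To estimate the error in \eqref{e4}, note that $\rho(rz)\ge1-r$ and $[rz,w]\gtrsim1-r+[z,w]$. Thus
$$\int_{1/2}^1\frac{\rho(rz)^{-3/4}}{[rz,w]^{b+1/4}}\,dr\lesssim
\int_0^\infty\frac{x^{-3/4}\,dx}{(x+[z,w])^{b+1/4}}\lesssim\frac1{[z,w]^b},$$
which shows that $\int_{1/2}^1(\wq/\rho)(rz)\,dr\lesssim U(z)$. Altogether,
$$|u|\lesssim1+|h_1|+|h_2|+U,$$
and $u\in Z_\beta$ by Proposition~\ref{quad}.
\end{proof}

\section{The spectrum of $M_\Phi$}

The following result compares a complex on $\hb$ with the same complex on $H(\bn)$. It takes the
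place of the theorem on reciprocals of multipliers in \cite{CHZ}.

\begin{prop}
Let $\delta$ be a complex of multipliers satisfying \eqref{ell}. If $f\in H(\bn)\otimes E$ and
$\delta f\in\hb\otimes E$, then $f=g+\delta v$ for some $g\in\hb\otimes E$ and
$v\in H(\bn)\otimes E$.
\label{key}
\end{prop}

\begin{proof}
Let $\Psi$ consist of the entries of $\delta$ and the coordinate functions. Put $h=\delta f$, and
define $Q$ and $\wq$ by \eqref{defq} with $h$ in place of $f$. The operator $K$ and the class $W$
are applied to $E$-valued forms coordinatewise.

Choose $\chi\in C^\infty(\cn)$ that vanishes near $\{|z|\le r\}$ and equals $1$ near the unit
sphere, and set $\kappa=\chi\delta^*\Box^{-1}$. Since $\Box$ commutes with $\delta$,
$$\delta\kappa+\kappa\delta=\chi I.$$
On the support of $\chi$ in $\bn$ the function $\det\Box$ is bounded below. By Cramer's rule, each
entry of $\kappa$ therefore has the form $\theta(\Psi)$ with $\theta\in C^\infty(\C^l)$.

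Let $\delta$ and $\kappa$ act on smooth $E$-valued $(0,q)$-forms as $(-1)^q$ times their pointwise
action. Then $\delta$ anticommutes with $\db$, so $D=\delta+\db$ satisfies $D^2=0$. The operator
$$\Theta=I-D\kappa-\kappa D$$
commutes with $D$, and on $(0,q)$-forms it is given by
$$\Theta F=(1-\chi)F-(-1)^q\,\db\kappa\wedge F.$$
Near the sphere $\Theta$ raises the degree of a form, so $\Theta^{n+1}$ vanishes there. With
$\Sigma=\kappa(I+\Theta+\cdots+\Theta^n)$ we have $D\Sigma+\Sigma D=I-\Theta^{n+1}$. Since $Df=h$,
the form
$$F=f-D\Sigma f=\Sigma h+\Theta^{n+1}f$$
satisfies $DF=h$. If $F_q$ denotes its component of degree $q$, this implies
\begin{equation}
\db F_{q-1}+\delta F_q=0,\qquad 1\le q\le n.
\label{stair}
\end{equation}

Outside a compact set, $F_q=\pm\kappa(\db\kappa)^qh$. The entries of $\db\kappa$ are sums of terms
$\theta(\Psi)\db\bar\psi_i$. Hence every $F_q$ lies in $W$ by Proposition~\ref{mod}, and
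$|F_q|\lesssim Q$ for $q\ge2$. Each coordinate of $F_1$ is a finite sum of forms of the type treated
in Proposition~\ref{lin}, plus a compactly supported smooth form, which is $O(Q)$. So $KF_1\in W$ by
that proposition and Corollary~\ref{kq}(c).

Starting from $u_n=0$, define for $q=n,n-1,\dots,1$
$$\eta_q=F_q-\delta u_q,\qquad u_{q-1}=K\eta_q.$$
Descending induction, using Proposition~\ref{mod} and Corollary~\ref{kq}(a) and (c), shows that
$u_q\in W$ and $|u_q|\lesssim\wq$ for $q\ge1$. The same is then true of $\delta u_1$, and so
$$u_0=KF_1-K\delta u_1\in W.$$
It follows that every $\eta_q$ lies in $W$, and so does $\eta_0=F_0-\delta u_0$.

We claim that each $\eta_q$ is $\db$-closed. This is automatic for $q=n$. If it holds for some
$q\ge1$, then $\db u_{q-1}=\eta_q$ by Lemma~\ref{hom}(a), and \eqref{stair} gives
$$\db\eta_{q-1}=\db F_{q-1}+\delta\db u_{q-1}=-\delta F_q+\delta(F_q-\delta u_q)=0.$$
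In particular, $g=\eta_0$ is a holomorphic element of $W$, that is, $g\in\hb\otimes E$.

With $u=\sum u_q$ we have $F-Du=g$. Hence $f-g=Dv$, where $v=\Sigma f+u$ is smooth on $\bn$. Suppose
the highest nonzero component of $v$ has positive degree. That component is $\db$-closed, so it
equals $\db y$ for some smooth form $y$ on $\bn$. Replacing $v$ by $v-Dy$ lowers the top degree and
does not change $Dv$. After finitely many steps $v$ has degree $0$. The equation $f-g=Dv$ then says
that $v$ is holomorphic and $f-g=\delta v$.
\end{proof}

\begin{cor}
If $\delta$ satisfies \eqref{ell}, then the set $Y$ in Theorem D is finite, and passing to germs
gives isomorphisms of finite dimensional spaces
$$\cH_j(\delta,\hb)\cong\cH_j(\delta,H(\bn))\cong\bigoplus_{a\in Y}\cH_j(\delta,\cO_a).$$
\label{loc}
\end{cor}

\begin{proof}
Proposition~\ref{key} says that $\delta$ is exact on the quotient module $H(\bn)/\hb$. The long
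exact homology sequence gives the first isomorphism.

The rest is standard sheaf theory. By Cartan's Theorem B, $\cH_j(\delta,H(\bn))$ is the space of
global sections of the coherent sheaf with stalks $\cH_j(\delta,\cO_a)$. If $\delta(a)$ is exact,
choose a constant matrix $A$ with $\delta(a)A+A\delta(a)=I$. Then $\delta A+A\delta$ is invertible
near $a$, commutes with $\delta$, and induces zero on homology, so the stalks at $a$ vanish.
Conversely, a bounded exact complex of free $\cO_a$-modules splits, so it stays exact after
evaluation at $a$.

Thus $Y$ is the union of the supports of these sheaves. It is an analytic set, and it is compact by
\eqref{ell}, so it is finite. A coherent sheaf with finite support has finite dimensional stalks,
and its space of sections is their direct sum.
\end{proof}

We are in a position to prove Theorem A.

\begin{thm}
If $\beta$ is real and $\Phi$ is a tuple in $\mb$, then $\sigma(M_\Phi)=\overline{\Phi(\bn)}$.
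\end{thm}

\begin{proof}
If $\lambda=\Phi(a)$, then every function in $\sum(\varphi_i-\lambda_i)\hb$ vanishes at $a$, so
$\cH_0(\Phi-\lambda,\hb)\ne0$. The Taylor spectrum is closed \cite{T}, so it contains
$\overline{\Phi(\bn)}$.

If $\lambda\notin\overline{\Phi(\bn)}$, then the Koszul complex of $\Phi-\lambda$ satisfies
\eqref{ell} and $Y$ is empty. By Corollary~\ref{loc}, its homology vanishes.
\end{proof}

\section{The Fredholm theory for $M_\Phi$}

It remains to show that \eqref{ell} is necessary. Normalized point evaluations do not tend weakly
to zero when $\beta>n/2$, so in that case we evaluate a derivative instead.

\begin{lem}
Suppose $a_k\in\bn$ and $|a_k|\to1$. Then there are unit vectors $e_k$ tending weakly to $0$ in
$\hb$ such that the functionals $\ell_k=\langle\cdot,e_k\rangle$ satisfy
$$\|\ell_kM_\varphi-\varphi(a_k)\ell_k\|\to0,\qquad\varphi\in\mb.$$
\label{app}
\end{lem}

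\begin{proof}
For $|a|\ge1/2$, the squared norm of the functional $f\mapsto R^jf(a)$ is comparable to
\begin{equation}
\sum_{i\ge1}i^{2j+n-1-2\beta}|a|^{2i}.
\label{ev}
\end{equation}
Take $j=0$ if $\beta\le n/2$ and $j=N$ if $\beta>n/2$. Let $\ell_k$ be the functional at $a_k$
divided by its norm. In both cases \eqref{ev} tends to infinity as $|a|\to1$. Hence $\ell_k\to0$ on
polynomials, and $e_k\to0$ weakly.

If $\beta\le n/2$, then $\ell_kM_\varphi=\varphi(a_k)\ell_k$. If $\beta>n/2$, the sums \eqref{ev}
with $j<N$ are of smaller order than the sum with $j=N$. The Leibniz rule then gives the conclusion
for polynomials $\varphi$. In this range $\mb=\hb$ by \cite[Section 3]{CHZ}, and the two norms are
equivalent by the closed graph theorem. So the polynomials are dense in $\mb$, and the conclusion
extends to all multipliers.
\end{proof}

\begin{lem}
Let $\delta$ be a complex of multipliers. Suppose $|a_k|\to1$ and $\delta(a_k)\to\delta_\infty$,
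where $\delta_\infty$ is not exact. If $j$ is the lowest degree at which exactness fails, then
$\cH_j(\delta,\hb)$ is infinite dimensional.
\label{nec}
\end{lem}

\begin{proof}
Choose $x\in E_j$ with $\delta_\infty x=0$ and $x\notin\delta_\infty E_{j+1}$. We first construct
$\tilde x\in\mb\otimes E_j$ such that
\begin{equation}
\delta\tilde x=0,\qquad\tilde x(a_k)\to x.
\label{lift}
\end{equation}
For $j=0$ take $\tilde x=x$. Suppose $j\ge1$. Let $r_i$ be the rank of $\delta_\infty$ on $E_i$, and
let $r_i'$ be the maximal rank of $\delta(z)$ on $E_i$, which is attained on a dense open set. Then
$r_i\le r_i'$, and exactness in degree $j-1$ gives
$$r_{j-1}+r_j=\dim E_{j-1}\ge r_{j-1}'+r_j'.$$
Hence $r_j=r_j'$. If this rank is zero, we again take $\tilde x=x$. Otherwise, order the bases so
that the first $r_j$ rows of the matrix of $\delta$ on $E_j$ are $(A\ \ B)$, where $A$ is square and
$\det A(a_k)\to d\ne0$. Split $x=(x',x'')$ accordingly and put
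$$\tilde x=d^{-1}\bigl(-({\rm adj}\,A)Bx'',\ (\det A)x''\bigr).$$
The first $r_j$ rows annihilate $\tilde x$. They span all the rows on the dense set where
$\det A\ne0$, so $\delta\tilde x=0$. Since $\delta_\infty x=0$, we also have $\tilde x(a_k)\to x$.
This proves \eqref{lift}.

Now assume that $\cH_j(\delta,\hb)$ is finite dimensional. The boundaries form an operator range of
finite codimension in the Hilbert space of cycles, so they form a closed subspace. With $e_k$ as in
Lemma~\ref{app}, the cycles $e_k\tilde x$ tend weakly to $0$. Their projections onto the finite
dimensional orthogonal complement of the boundaries thus tend to $0$ in norm. By the open mapping
theorem, there is a bounded sequence $y_k\in\hb\otimes E_{j+1}$ with
$\|e_k\tilde x-\delta y_k\|\to0$. Applying $\ell_k$ coordinatewise, we obtain
$$\tilde x(a_k)-\delta(a_k)\ell_k(y_k)\to0.$$
The vectors $\ell_k(y_k)$ are bounded in $E_{j+1}$. Passing to a subsequence gives
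$x\in\delta_\infty E_{j+1}$, a contradiction.
\end{proof}

These lemmas complete the proof of Theorem D.

\begin{thm}
A complex of multipliers has finite dimensional homology on $\hb$ if and only if it satisfies
\eqref{ell}, and its homology is then given by Corollary~\ref{loc}. It is exact on $\hb$ if and only
if $\Box\ge cI$ on all of $\bn$ for some $c>0$.
\label{main}
\end{thm}

\begin{proof}
Sufficiency of \eqref{ell} is Corollary~\ref{loc}. If \eqref{ell} fails, there are points $a_k$ with
$|a_k|\to1$ such that the least eigenvalue of $\Box(a_k)$ tends to $0$. Since $\delta$ is bounded, we
may assume that $\delta(a_k)$ converges. The limit is not exact, and Lemma~\ref{nec} applies.

Finally, the complex is exact if and only if \eqref{ell} holds and $Y$ is empty. By compactness,
this is equivalent to a positive lower bound for $\Box$ on the whole ball.
\end{proof}

Specializing to Koszul complexes, we obtain Theorems B and C.

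\begin{thm}
If $\beta$ is real and $\Phi$ is an $m$-tuple in $\mb$, then
$$\sigma_e(M_\Phi)=\bigcap_{0<r<1}\overline{\Phi(\bn\setminus r\bn)},$$
and $\sum(\varphi_i-\lambda_i)\hb$ has infinite codimension for every $\lambda$ in this set. If
$M_\Phi$ is Fredholm, its homology and index are as stated in Theorem C.
\label{fred}
\end{thm}

\begin{proof}
For the Koszul complex of $\Phi-\lambda$ we have $\Box=|\Phi-\lambda|^2I$. So Theorem~\ref{main}
gives the formula for $\sigma_e(M_\Phi)$. If $|a_k|\to1$ and $\Phi(a_k)\to\lambda$, then
Lemma~\ref{nec} applies with $\delta_\infty=0$ and $j=0$. This proves the statement about
codimension.

Suppose $M_\Phi$ is Fredholm. Then $Y$ is the zero set of $\Phi$, and Corollary~\ref{loc} reduces
the computation to the regular local rings $\cO_a$, which have dimension $n$.

If $m<n$, then $\Phi$ cannot have an isolated zero. Hence $Y$ is empty and $M_\Phi$ is invertible.

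If $m>n$, then the Koszul complex of $m$ generators of an ideal of finite codimension in $\cO_a$ has
Euler characteristic $0$, by a theorem of Serre \cite[Section 4.7]{BH}. So the index is $0$.

If $m=n$, then $\Phi$ is a regular sequence in $\cO_a$ at each zero $a$. Its local homology is
therefore concentrated in degree $0$, and $\dim\cO_a/(\Phi)$ is the local degree of $\Phi$ at $a$;
see \cite[Chapter 5]{GH}. The sum of the local degrees is the degree of $\Phi/|\Phi|$ on any sphere
$|z|=r$ that encloses all the zeros.
\end{proof}

For $m=1$ these are the three main theorems of \cite{CHZ}. The case $j=0$ of Theorem C is a division
theorem, and in the complete Pick range it passes to the multiplier algebra.

\begin{cor}
Let $\Phi$ be a tuple in $\mb$ with $|\Phi|$ bounded below near the unit sphere. Suppose $f\in\hb$,
and suppose that at each zero $a$ of $\Phi$ the germ of $f$ lies in the ideal of $\cO_a$ generated
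by $\Phi$. Then $f\in\sum\varphi_i\hb$. If, in addition, $(n-1)/2\le\beta\le n/2$ and $f\in\mb$, then
$f\in\sum\varphi_i\mb$.
\end{cor}

\begin{proof}
The first assertion is the injectivity of the map in Corollary~\ref{loc} for $j=0$.

For the second, give $\hb$ an equivalent norm whose kernel is a complete Pick kernel, namely
$(1-\langle z,w\rangle)^{2\beta-n}$ if $\beta<n/2$ and $\sum_k\langle z,w\rangle^k/(k+1)$ if
$\beta=n/2$. By the first assertion, $f\hb\subset\sum\varphi_i\hb$. Douglas's range inclusion lemma
gives $M_fM_f^*\le C\sum M_{\varphi_i}M_{\varphi_i}^*$ for some constant $C$. For a complete Pick
kernel, this inequality implies that $f=\sum\varphi_ig_i$ with multipliers $g_i$; see
\cite[Theorem 8.57]{AM}.
\end{proof}

When $\Phi$ has no zeros and $f=1$, the second assertion is the corona theorem of \cite{CSW}. When
$\Phi$ has zeros, it shows that the ideal generated by $\Phi$ in $\mb$ has finite codimension and is
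determined by finitely many germs.

\end{document}
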